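\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\newcommand{\bbR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Weak viscous shocks under large perturbations]{A Short Proof of the Stability of Weak Viscous Shock Waves under Large Initial Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang and Zhao recently proved that a viscous shock of the one-dimensional isentropic Navier--Stokes system is asymptotically stable, up to a shift, under $H^1$ perturbations of any prescribed size, provided that the shock is weak enough. We give a short proof of their theorem in full. It rests on one explicit functional, which bounds the specific volume from above and below and which decreases in time when the shift follows its gradient. The splitting into good and bad times, the adjustable parameters, and the separate evolution estimates for the specific volume are no longer needed.
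\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
In the Lagrangian mass coordinate $x\in\bbR$, the specific volume $v>0$ and the velocity $u$ of a viscous isentropic gas obey
\begin{equation}\label{ns}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=\mu\left(\dfrac{u_x}{v}\right)_x,
\end{cases}
\qquad (v,u)|_{t=0}=(v_0,u_0),
\end{equation}
where $p(v)=bv^{-\gamma}$ and $\gamma>1$, $b>0$, $\mu>0$ are constants. Fix a right state $(v_+,u_+)$ with $v_+>0$. The 2-shock of strength $\delta\in(0,v_+)$ has left state and speed
\[
v_-=v_+-\delta,\qquad u_-=u_++s\delta,\qquad s=\sqrt{\frac{p(v_-)-p(v_+)}{\delta}}.
\]
The associated viscous shock is the traveling wave $(V,U)(x-st)$ of \eqref{ns} determined by
\begin{equation}\label{tw}
U'=-sV',\qquad -sU'+p(V)'=\mu\left(\frac{U'}{V}\right)',\qquad (V,U)(\pm\infty)=(v_\pm,u_\pm),
\end{equation}
and centered by $V(0)=(v_-+v_+)/2$. We call $(v,u)$ a \emph{strong solution} on $[0,T]$ if it solves \eqref{ns} and
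\[
(v-V(x),u-U(x))\in C([0,T];H^1(\bbR)),\qquad u-U(x)\in L^2(0,T;H^2(\bbR)),\qquad \inf v>0.
\]

\subsection{The main result}
The theorem to be proved is due to Zhang and Zhao \cite[Theorem 1.1]{ZZ}.

\begin{theorem}\label{main}
For all $m,N>0$ there are constants $\delta_0>0$ and $C_1\ge1$, depending only on $m$, $N$ and the fixed quantities $\gamma,b,\mu,v_+$, with the following property. If $0<\delta\le\delta_0$ and
\begin{equation}\label{data}
\inf_{\bbR}v_0\ge m,\qquad \|(v_0-V,u_0-U)\|_{L^2}+\|(\partial_xv_0,\partial_xu_0)\|_{L^2}\le N,
\end{equation}
then \eqref{ns} has a unique global strong solution, and
\begin{equation}\label{main-v}
C_1^{-1}\le v(t,x)\le C_1\qquad\text{for all }t\ge0,\ x\in\bbR.
\end{equation}
Furthermore, there is a shift $X\in C^1([0,\infty))$ with $X(0)=0$ such that
\begin{equation}\label{main-lim}
\lim_{t\to\infty}\sup_{x\in\bbR}\big|(v,u)(t,x)-(V,U)(x-st-X(t))\big|=0,\qquad \lim_{t\to\infty}\dot X(t)=0.
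\end{equation}
\end{theorem}

\begin{remark}
The proof also shows that the functional \eqref{E}, taken along the shift, is nonincreasing from $t=0$ on. The only result on \eqref{ns} that we quote is short-time well-posedness (Proposition \ref{local}).
\end{remark}

\subsection{Earlier results and main ideas}
The energy method for viscous shocks of systems began with Matsumura--Nishihara \cite{MN} and Goodman \cite{G}, who treated small perturbations of zero mass. Wang--Zhao--Zou \cite{WZZ} allowed large oscillations of the density, for perturbations that are small in $L^2$. For a density-dependent viscosity, Kang--Vasseur \cite{KV} proved that large perturbations of a weak shock contract in a weighted relative entropy, up to a shift. This method, called $a$-contraction with shifts, gives asymptotic stability for \eqref{ns} under small $H^1$ perturbations; see Kang--Vasseur--Wang \cite{KVW} and Han--Kang--Lee \cite{HKL}. Zhang--Zhao \cite{ZZ} then removed the smallness of the perturbation. Two more recent papers treat shocks of arbitrary strength. Wu--Yuan \cite{WY} assume small relative energy, and Mei--Yuan \cite{MY} assume a viscosity proportional to $v^{-\alpha}$ with $0<\alpha\le\gamma$. Neither setting contains Theorem \ref{main}, and the proof in \cite{ZZ} is the only one we know of.

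That proof splits time according to whether the perturbation exceeds a small threshold in $L^\infty$, and estimates the weighted relative entropy differently on the two sets. The resulting inequality is closed by coupling it to a second one for $v_x$. A comparison argument in time then bounds $v$, and the pieces are joined by a bootstrap on three quantities. We replace these steps by one differential inequality, using three observations.

\begin{enumerate}
\item We put both $u$ and the effective velocity $u-\mu v_x/v$ into the functional. A bound on its value at one instant then bounds $v$ and $1/v$ at that instant (Lemma \ref{lem-v}), and its dissipation controls the whole gradient of the perturbation.
\item We apply the Poincar\'e inequality to the perturbation of $v^{-\gamma/2}$ instead of $u$. In this variable the coefficient of the dissipation does not depend on $v$, so the sharp constant is available at every amplitude.
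\item All errors are then at most $C\sqrt\delta$ times the dissipation, whether or not the perturbation is small in $L^\infty$; see \eqref{small}. One computation therefore covers all times, and the fixed weight $1/|p'(V)|$ makes its quadratic part negative.
\end{enumerate}

The ingredients have the following origins. The combination of a weight, a shift and the Poincar\'e inequality \eqref{poincare} is the method of \cite{KV}. Cubic terms are estimated by interpolation, as in \eqref{cubic}, in the small-data argument of \cite{KVW}. The insight that interpolation lets the weakness of the shock compensate for the size of the data belongs to \cite{ZZ}. Bounding $v$ by the energy and $\|(\log v)_x\|_{L^2}$ is Kanel's idea \cite{K}. The effective velocity is that of the Bresch--Desjardins entropy \cite{BD}, and convex combinations of that entropy with the energy appear in \cite{BDZ}. The weight $1/|p'(V)|$ is familiar from the anti-derivative estimates that go back to \cite{MN}, and a related weight $1/p$ is used in \cite{MY}.

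\subsection{Outline and notation}
Section 2 collects two inequalities and defines the functional and the shift. Section 3 contains the a priori estimates, and Section 4 deduces Theorem \ref{main}.

\smallskip
\noindent\textit{Notation.} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\bbR)$ and $L^\infty(\bbR)$, and $\int$ for $\int_\bbR dx$. Positive constants $c,C$, and those implied by $O(\cdot)$, never depend on $\delta$, on time or on the shift. In Section 2 they depend only on $\gamma$. Afterwards they may also depend on a number $K$, which is eventually fixed in terms of $m$ and $N$.

\section{Preliminaries}

Let $c_+=\sqrt{-p'(v_+)}$. We measure $v$, $u-u_+$, $x$ and $t$ in the units $v_+$, $c_+v_+$, $\mu/(c_+v_+)$ and $\mu/(c_+^2v_+)$, respectively. This changes $m,N,\delta$ only by fixed factors, so from now on
\[
\mu=1,\qquad (v_+,u_+)=(1,0),\qquad p(v)=\frac{v^{-\gamma}}{\gamma},\qquad 0<\delta\le\frac12.
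\]
We set $\kappa=\gamma+1$. Then $p'(v)=-v^{-\kappa}$ and $p''(1)=\kappa$.

\subsection{Properties of the viscous shock wave}

\begin{lemma}\label{lem-profile}
The profile is smooth, and it converges exponentially to its end states together with all derivatives. Moreover $s=1+O(\delta)$ and
\begin{gather}
0<V'\le C\delta^2,\qquad \int V'=\delta,\qquad \|V'\|^2\le C\delta^3,\qquad |V''|\le CV',\label{prof1}\\
(V-v_-)(1-V)=\Big(\frac2\kappa+O(\delta)\Big)V'.\label{prof2}
\end{gather}
\end{lemma}

\begin{proof}
The mean value theorem gives $s=1+O(\delta)$. After one integration, \eqref{tw} becomes $U=s(1-V)$ and
\[
V'=F(V):=\frac Vs\big[p(1)+s^2(1-V)-p(V)\big].
\]
The bracket is the chord of $p$ over $[v_-,1]$ minus $p$. By the error formula for linear interpolation,
\[
F(V)=\frac{Vp''(\theta)}{2s}(V-v_-)(1-V)\qquad\text{for some }\theta=\theta(V)\in[v_-,1].
\]
Thus $F$ is positive between its simple zeros $v_-$ and $1$, which gives existence and exponential convergence. The estimates follow from this formula and from $V''=F'(V)V'$.
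\end{proof}

\subsection{Useful inequalities}
For scalar or vector valued $g\in H^1(\bbR)$ one has $\|g\|_\infty^2\le\|g\|\,\|g_x\|$. Since $\int V'=\delta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cubic}
\int V'|g|^3\le\|g\|_\infty^2\int V'|g|\le\sqrt\delta\,\|g\|\,\|g_x\|\Big(\int V'|g|^2\Big)^{1/2}.
\end{equation}
The next lemma is a form of \cite[Lemma 2.9]{KV}. We include an elementary proof.

\begin{lemma}
Every scalar function $g\in H^1(\bbR)$ satisfies
\begin{equation}\label{poincare}
\kappa\int V'g^2\le(1+C\delta)\|g_x\|^2+\frac\kappa\delta\Big(\int V'g\Big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $g=G(V)$. By Cauchy--Schwarz and Fubini,
\begin{align*}
\int V'g^2-\frac1\delta\Big(\int V'g\Big)^2
&=\frac1\delta\iint_{v_-<y<z<1}\big(G(z)-G(y)\big)^2\,dy\,dz\\
&\le\frac1\delta\iint_{v_-<y<z<1}(z-y)\int_y^zG'(r)^2\,dr\,dy\,dz
=\frac12\int_{v_-}^1(r-v_-)(1-r)G'(r)^2\,dr.
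\end{align*}
Substituting $r=V(x)$ and using \eqref{prof2}, we bound the last expression by $(1+C\delta)\|g_x\|^2/\kappa$.
\end{proof}

\subsection{Construction of the weighted functional}
Let $(v,u)$ be a strong solution on $[0,T]$ and let $X\in\bbR$. Unless stated otherwise, $V$, $U$ and their derivatives are from now on evaluated at $x-st-X$. Put
\[
w=(\phi,\psi)=(v-V,u-U),\qquad q=p(v)-p(V),\qquad \ell=\log\frac vV,\qquad \chi=\psi-\ell_x.
\]
Thus $\chi$ is the perturbation of the effective velocity. The relative internal energy and the relative pressure are
\[
Q(v|V)=\int_V^v\big(p(V)-p(r)\big)\,dr\ge0,\qquad p(v|V)=q-p'(V)\phi.
\]
Our functional is
\begin{equation}\label{E}
E(t,X)=\int a\eta,\qquad a=V^\kappa=-\frac1{p'(V)},\qquad \eta=Q(v|V)+\frac18\psi^2+\frac38\chi^2,
\end{equation}
and its dissipation will be measured by
\[
D(t,X)=\|w_x\|^2+\int V'|w|^2.
\]

\subsection{Construction of the shift}
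By \eqref{tw}, $(U-V'/V)'=p'(V)V'/s$. Hence
\[
\partial_XQ(v|V)=-p'(V)V'\phi,\qquad \partial_X\psi=-sV',\qquad \partial_X\chi=\frac{p'(V)V'}{s},\qquad \partial_Xa=-\kappa V^\gamma V',
\]
and the partial derivative of $E$ in $X$ is
\begin{equation}\label{EX}
E_X=\int V'B,\qquad B=\phi-\frac{sa}{4}\psi-\frac{3}{4s}\chi-\kappa V^\gamma\eta.
\end{equation}
We let the shift follow this gradient:
\begin{equation}\label{shift}
\dot X(t)=-\frac\kappa\delta E_X(t,X(t)),\qquad X(0)=0.
\end{equation}
For a given strong solution, $u$, $v$ and $1/v$ are bounded on $[0,T]\times\bbR$. So $|B|+|\partial_XB|$ is at most a multiple of $1+v_x^2$, uniformly in $X$. Since $V',V''\in L^1\cap L^\infty$, the continuous function $E_X$ is bounded and uniformly Lipschitz in $X$ on $[0,T]\times\bbR$. Therefore \eqref{shift} has a unique solution $X\in C^1([0,T])$. We write
\[
\cE(t)=E(t,X(t)).
\]

\section{Local existence and a priori estimates}

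\subsection{Local existence}
We use the following standard fact. See \cite[Proposition 3.1]{KVW}, and \cite[Lemma 2.3]{WY} for the present formulation.

\begin{proposition}\label{local}
Fix the shock. For every $M\ge1$ there is $T_0>0$ such that \eqref{ns} has a unique strong solution on $[0,T_0]$ whenever $M^{-1}\le v_0\le M$ and $\|(v_0-V(x),u_0-U(x))\|_{H^1}\le M$.
\end{proposition}

\subsection{Relative entropy method}
The a priori estimates require a single assumption on the solution, namely a bound on $\cE$.

\begin{proposition}\label{apriori}
For every $K>0$ there are $\delta_0,c,C>0$, depending only on $K$ and $\gamma$, with the following property. Let $\delta\le\delta_0$, and let $(v,u)$ be a strong solution on $[0,T]$ with $\cE\le K$ on $[0,T]$. Then, with $w$ and $D$ evaluated at $X=X(t)$,
\begin{gather}
C^{-1}\le v\le C,\qquad \|w\|+\|\phi_x\|\le C,\label{ap1}\\
\frac{d\cE}{dt}\le-cD,\qquad \delta\dot X^2\le CD,\label{ap2}\\
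\frac d{dt}\|w_x\|^2+c\|\psi_{xx}\|^2\le CD\qquad\text{for a.e. }t.\label{ap3}
\end{gather}
\end{proposition}

The three lines are proved in Sections \ref{sec-v}, \ref{sec-diss} and \ref{sec-high}. We begin with an exact identity in which $X$ is held fixed, so that $(V,U)$ is itself a solution of the system.

\begin{lemma}\label{lem-id}
The function $E$ is of class $C^1$ on $[0,T]\times\bbR$, and
\begin{equation}\label{Et}
E_t=\int a\Big(-\frac14\psi_x\ell_t+\frac34\ell_xq_x+sV'p(v|V)\Big)+\int a_x\Big(\psi q-s\eta-\frac14\psi\ell_t\Big),
\end{equation}
where $\ell_t=u_x/v-U'/V$.
\end{lemma}

\begin{proof}
Subtracting the equations of the two solutions gives
\[
\phi_t=\psi_x,\qquad \psi_t=-q_x+\ell_{tx},\qquad \chi_t=-q_x,
\]
with all terms in $L^2((0,T)\times\bbR)$. Since $V_t=-sV'$, we also have $Q(v|V)_t=-q\psi_x+sV'p(v|V)$. Therefore
\[
\eta_t=\Big(\frac14\psi\ell_t-\psi q\Big)_x-\frac14\psi_x\ell_t+\frac34\ell_xq_x+sV'p(v|V).
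\]
Multiply by $a$, use $a_t=-sa_x$, and integrate by parts. This shows that $E(\cdot,X)$ is absolutely continuous with derivative \eqref{Et}. The right-hand sides of \eqref{EX} and \eqref{Et} are continuous in $(t,X)$, because $w$ is continuous with values in $H^1$. Hence $E\in C^1$.
\end{proof}

\subsection{Uniform bounds for the specific volume}\label{sec-v}

\begin{lemma}\label{lem-v}
The bounds \eqref{ap1} hold at every $(t,X)$ where $E(t,X)\le K$.
\end{lemma}

\begin{proof}
Since $a\ge2^{-\kappa}$ and $\ell_x=\psi-\chi$,
\[
\int Q(v|V)+\|\psi\|^2+\|\ell_x\|^2\le C.
\]
On the set $\Omega=\{x:|\ell|>1\}$ we have $Q(v|V)=V^{1-\gamma}Q(v/V\,|\,1)\ge c$, so $|\Omega|\le C$. As $\ell\in H^1(\bbR)$,
\[
\|\ell\|_\infty\le1+\int_\Omega|\ell_x|\,dx\le1+|\Omega|^{1/2}\|\ell_x\|\le C.
\]
This bounds $v$ and $1/v$. The remaining bounds follow from $\phi^2\le CQ(v|V)$ and $\phi_x=v\ell_x+V'\phi/V$.
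\end{proof}

\subsection{The dissipation inequality}\label{sec-diss}
By \eqref{shift}, $d\cE/dt=E_t-\kappa E_X^2/\delta$ and $\delta\dot X^2=\kappa^2E_X^2/\delta$. So \eqref{ap2} follows from the next lemma.

\begin{lemma}\label{lem-key}
There is $\delta_0=\delta_0(K,\gamma)>0$ such that, if $\delta\le\delta_0$ and $E(t,X)\le K$, then at the point $(t,X)$
\[
E_t\le\frac\kappa\delta E_X^2-cD\qquad\text{and}\qquad E_X^2\le C\delta D.
\]
\end{lemma}

\begin{proof}
We use \eqref{ap1} throughout. No pointwise bound on $\psi$ is needed. The errors will be expressed through
\[
\rho=\delta|w|^2+|w|^3+|w||w_x|+|w_x|^2,
\]
which satisfies
\begin{equation}\label{small}
\int V'\rho\le C\sqrt\delta\,D.
\end{equation}
Indeed, the cubic term is covered by \eqref{cubic} and $\|w\|\le C$. The other three terms contribute at most $C\delta D$, because $V'\le C\delta^2$.

\smallskip
\noindent\textit{Step 1. The quadratic part of $E_t$.} Let
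\[
f=\int_V^vr^{-1-\gamma/2}\,dr\in H^1(\bbR).
\]
For any smooth function $g$ on $(0,\infty)$ we have $(g(v)-g(V))_x=g'(v)\phi_x+O(V'|\phi|)$. Hence, up to errors $O(V'|\phi|)$,
\begin{equation}\label{deriv}
\ell_x,\quad q_x,\quad f_x\qquad\text{are equal to}\qquad v^{-1}\phi_x,\quad -v^{-1-\gamma}\phi_x,\quad v^{-1-\gamma/2}\phi_x,
\end{equation}
respectively. Likewise $\ell_t=\psi_x/v+O(V'|\phi|)$. It follows that
\[
\ell_xq_x=-f_x^2+O(V'\rho),\qquad \psi_x\ell_t=\frac{\psi_x^2}{v}+O(V'\rho),\qquad \psi\ell_t=O(\rho),\qquad \chi^2=\psi^2+O(\rho).
\]
By Taylor's formula and $|V-1|\le\delta$, both $f$ and $-q$ equal $\phi+O(\delta|\phi|+\phi^2)$, and
\[
f^2=\phi^2+O(\rho),\qquad \psi q=-\phi\psi+O(\rho),\qquad p(v|V)=\frac\kappa2\phi^2+O(\rho),\qquad \eta=\frac12|w|^2+O(\rho).
\]
Insert these expansions in \eqref{Et}, together with $a=1+O(\delta)$, $s=1+O(\delta)$ and $a_x=(\kappa+O(\delta))V'$. By \eqref{small} and $\|f_x\|^2\le CD$,
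\begin{equation}\label{quad}
E_t=-\frac14\int\frac{\psi_x^2}{v}-\frac34\|f_x\|^2+\frac\kappa2\int V'\phi^2-\frac\kappa2\int V'(\phi+\psi)^2+O(\sqrt\delta\,D).
\end{equation}
Only the third term has the wrong sign. To absorb it with \eqref{poincare} we need the mean of $f$.

\smallskip
\noindent\textit{Step 2. The mean of $f$.} The function $B$ in \eqref{EX} and the function $2f-(\phi+\psi)$ are both of the form
\[
\phi-\psi+O\big(\delta|w|+|w|^2+|\phi_x|+\phi_x^2\big).
\]
By \eqref{prof1} and \eqref{ap1}, the integral of the error against $V'$ is at most
\[
C\big(\delta^{3/2}\sqrt D+\delta\|w\|\,\|w_x\|+\delta^{3/2}\|\phi_x\|+\delta^2\|\phi_x\|^2\big)\le C\delta\sqrt D.
\]
Therefore
\begin{equation}\label{mean}
E_X+\int V'(\phi+\psi)=2\int V'f+O(\delta\sqrt D).
\end{equation}
Both integrals in \eqref{mean} are $O(\sqrt{\delta D})$ by Cauchy--Schwarz. This proves $E_X^2\le C\delta D$. Squaring \eqref{mean} then gives
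\[
4\Big(\int V'f\Big)^2\le2E_X^2+2\delta\int V'(\phi+\psi)^2+C\delta^{3/2}D.
\]

\smallskip
\noindent\textit{Step 3. Conclusion.} Apply \eqref{poincare} to $f$, and use the last inequality, $f^2=\phi^2+O(\rho)$ and \eqref{small}. We obtain
\[
0\le\|f_x\|^2-\kappa\int V'\phi^2+\frac\kappa2\int V'(\phi+\psi)^2+\frac{\kappa}{2\delta}E_X^2+C\sqrt\delta\,D.
\]
Adding $\frac23$ of this inequality to \eqref{quad} yields
\[
E_t\le\frac{\kappa}{3\delta}E_X^2-\left[\frac14\int\frac{\psi_x^2}{v}+\frac1{12}\|f_x\|^2+\frac\kappa6\int V'\big(\phi^2+(\phi+\psi)^2\big)\right]+C\sqrt\delta\,D.
\]
By \eqref{deriv}, $\|\phi_x\|^2\le C\|f_x\|^2+C\int V'\phi^2$. Also $|w|^2\le3(\phi^2+(\phi+\psi)^2)$. So the bracket is at least $cD$, and it absorbs the last term once $\delta_0$ is small.
\end{proof}

\subsection{Higher order estimates}\label{sec-high}
The last estimate is the usual parabolic one.

\begin{lemma}
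Under the hypotheses of Proposition \ref{apriori}, $\|w_x\|^2$ is absolutely continuous in time and \eqref{ap3} holds.
\end{lemma}

\begin{proof}
With $X=X(t)$, the perturbation solves $\phi_t=\psi_x+\dot XV'$ and $\psi_t=\psi_{xx}/v+R$, where
\[
R=-q_x-\frac{v_x\psi_x}{v^2}-\Big(\frac{U'\phi}{vV}\Big)_x+\dot XU'=O\big(|w_x|+V'|\phi|+|\phi_x\psi_x|+|\dot X|V'\big).
\]
By \eqref{prof1} and \eqref{ap2}, $\dot X^2(\|V'\|^2+\|V''\|^2)\le CD$. By \eqref{ap1}, $\|\phi_x\psi_x\|^2\le C\|\psi_x\|_\infty^2\le C\|\psi_x\|\,\|\psi_{xx}\|$. Hence
\[
\|R\|^2\le CD+C\sqrt D\,\|\psi_{xx}\|.
\]
Since $\psi\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$ and $\phi_x\in H^1(0,T;L^2)$, the function $\|w_x\|^2$ is absolutely continuous, and
\[
\frac12\frac d{dt}\|w_x\|^2+\int\frac{\psi_{xx}^2}{v}=\int(\phi_x-R)\psi_{xx}+\dot X\int V''\phi_x.
\]
Young's inequality and $v\le C$ give \eqref{ap3}.
\end{proof}

Proposition \ref{apriori} is now proved.

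\section{The proof of Theorem \ref{main}}

By \eqref{data} and \eqref{prof1}, $\|w(0)\|_{H^1}$ is bounded in terms of $N$ and $\gamma$, uniformly for $\delta\le\frac12$. Since $v_0\ge m$, at $t=0$ the density $\eta$ is bounded by $|w|^2+\phi_x^2$ times a constant depending on $m$ and $\gamma$. We can thus fix $K=K(m,N,\gamma)$ such that
\[
\cE(0)+\|w_x(0)\|^2<K.
\]
Let $\delta_0$ be given by Proposition \ref{apriori} for this $K$, and let $\delta\le\delta_0$. Proposition \ref{local} provides a unique maximal strong solution on some interval $[0,T_*)$, and \eqref{shift} defines $X\in C^1([0,T_*))$.

If $\cE$ reached the value $K$ at a first time $T<T_*$, then \eqref{ap2} on $[0,T]$ would give $\cE(T)\le\cE(0)<K$, which is absurd. So \eqref{ap1}--\eqref{ap3} hold on all of $[0,T_*)$. Integrating \eqref{ap2} and then \eqref{ap3}, we obtain
\begin{equation}\label{global}
\sup_{0\le t<T_*}\|w(t)\|_{H^1}^2+\int_0^{T_*}\big(D+\|\psi_{xx}\|^2+\delta\dot X^2\big)\,dt\le C.
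\end{equation}

Suppose that $T_*<\infty$. Then $st+X(t)$ is bounded by \eqref{global}, so $(v,u)(t)$ stays at a bounded $H^1$ distance from the unshifted profile. In view of \eqref{ap1}, Proposition \ref{local} restarts the solution from any $t<T_*$ for a time independent of $t$. This contradicts maximality. Hence $T_*=\infty$, and \eqref{ap1} gives \eqref{main-v}.

Finally, let $t\ge1$. For $\tau\in[t-1,t]$, \eqref{ap3} gives $\|w_x(t)\|^2\le D(\tau)+C\int_{t-1}^tD(\sigma)\,d\sigma$. Averaging over $\tau$ and using \eqref{global},
\[
\|w_x(t)\|^2\le C\int_{t-1}^tD(\sigma)\,d\sigma\longrightarrow0\qquad\text{as }t\to\infty.
\]
Consequently
\[
\|w\|_\infty^2\le\|w\|\,\|w_x\|\longrightarrow0,\qquad \delta\dot X^2\le CD\le C\big(\|w_x\|^2+\delta\|w\|_\infty^2\big)\longrightarrow0.
\]
These are the two limits in \eqref{main-lim}. \qed

\end{document}
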